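\documentclass[reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}

\newcommand\CC{\mathbb{C}}
\newcommand\PP{\mathbb{P}}
\newcommand\calA{\mathcal{A}}
\newcommand\calD{\mathcal{D}}
\newcommand\calE{\mathcal{E}}
\newcommand\calF{\mathcal{F}}
\newcommand\calG{\mathcal{G}}
\newcommand\calH{\mathcal{H}}
\newcommand\calM{\mathcal{M}}
\newcommand\calO{\mathcal{O}}
\newcommand\calV{\mathcal{V}}
\newcommand\grg{\mathfrak{g}}
\newcommand\grn{\mathfrak{n}}
\newcommand\grp{\mathfrak{p}}
\newcommand\tQ{\mathfrak{t}_{\mathbb{Q}}}
\newcommand\lam{\lambda}
\newcommand\eps{\varepsilon}
\newcommand\Xss{X^{ss}}
\newcommand\Xus{X^{us}}
\newcommand\DB{\underline{\Omega}^0_X}
\newcommand\git{/\!\!/}
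\newcommand\gr{\operatorname{gr}}
\newcommand\DR{\operatorname{DR}}
\newcommand\Spec{\operatorname{Spec}}
\newcommand\Proj{\operatorname{Proj}}
\newcommand\pr{\operatorname{pr}}

\begin{document}

\title{Cohomology of the Mumford quotient of a singular variety}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let a reductive group $G$ act on a complete complex variety $X$, and
let $L$ be an equivariant line bundle of non-negative degree on the
closures of one-parameter orbits. We show that, if $X$ has Du Bois
singularities, the invariant cohomology of $L$ does not change when
$X$ is replaced by its semistable locus. This extends theorems of
Braverman and Teleman, where $L$ is ample and $X$ is smooth or has
rational singularities. We then find the exact condition on the
singularities of a projective scheme under which quantization commutes
with reduction. It is an inequality for local $a$-invariants, and
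whenever it fails, there is a counterexample on the product of the
scheme with a smooth variety. We also prove that quantization commutes
with reduction with coefficients in any equivariant mixed Hodge module.
\end{abstract}
\maketitle

\section{Introduction}\label{S:introd}

\subsection{Restriction to the set of semistable points}\label{SS:ss}
All schemes are separated and of finite type over $\CC$. A
\emph{variety} is a reduced scheme, possibly reducible. Let a reductive
group $G$ act on a complete scheme $X$, and let $L$ be a
$G$-equivariant line bundle on $X$. For a point $x\in X$ and a
one-parameter subgroup $\lam:\CC^*\to G$, let
$\mu(x,\lam)=\mu_L(x,\lam)$ be the weight of $\lam$ on the fiber of $L$
over the point
\[
        x_0 \ = \ \lim_{t\to0}\lam(t)x.
\]
We call $x$ \emph{semistable} if $\mu(x,\lam)\ge0$ for all $\lam$, and
\emph{unstable} otherwise. The sets of such points are denoted by
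$\Xss$ and $\Xus$. For ample $L$, the Hilbert--Mumford criterion
\cite[Th.~2.1]{MFK} says that $x$ is semistable exactly when some
invariant section of a positive power of $L$ is non-zero at $x$.

We call $L$ \emph{orbitally nef} if
\begin{equation}\label{E:nef}
        \mu(x,\lam)+\mu(x,\lam^{-1}) \ \ge \ 0
        \qquad\text{for all $x$ and $\lam$}.
\end{equation}
The left hand side is the degree of the pull-back of $L$ under the map
$\PP^1\to X$ which extends $t\mapsto\lam(t)x$. Thus ample bundles, and
more generally nef bundles, are orbitally nef.

Every variety $X$ carries the Du Bois complex $\DB$, together with a
morphism $\calO_X\to\DB$, cf. \cite{DB} and Subsection~\ref{SS:prA}.
The variety is \emph{Du Bois} at the points where this morphism is a
quasi-isomorphism. Rational, log canonical and semi-log canonical
singularities are all Du Bois, cf. \cite{Kov}, \cite{KK} and
\cite[Ch.~6]{Kol}.

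Our first main result is the following

\begin{Thm}\label{T:A}
Let $X$ be a complete $G$-variety and let $L$ be orbitally nef. Then
$\Xss$ is open. If $X$ is Du Bois at every unstable point, then the
restriction map
\begin{equation}\label{E:QR}
        H^j(X,L)^G \ \longrightarrow \ H^j(\Xss,L)^G
\end{equation}
is an isomorphism for $j=0,1,\dots$ For arbitrary singularities, the
same holds with $\DB\otimes L$ in place of $L$ in \eqref{E:QR}.
\end{Thm}

When \eqref{E:QR} is an isomorphism for all $j$, we say that
\emph{quantization commutes with reduction}, or that (QR) holds, for
$(X,L)$.

\begin{Rem}\label{R:nef}
The condition \eqref{E:nef} is preserved by taking positive powers,
twisting by characters, passing to subgroups and pulling back. No
weaker condition with these properties implies (QR), even for smooth
varieties. Indeed, if \eqref{E:nef} fails, then $L^2$ pulls back to a
$\CC^*$-bundle of degree $\le-2$ on $\PP^1$. Its $H^1$ is non-zero, with
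weights strictly between those of the fibers over $0$ and $\infty$.
After a twist by a character, $H^1$ contains an invariant, while every
point of $\PP^1$ is unstable.
\end{Rem}

The set $\Xss$ depends only on the identity component of $G$, and (QR)
for this component implies (QR) for $G$. \emph{From now on $G$ is
connected.}

\subsection{Historical remarks}\label{SS:hist}
Suppose that $X$ is smooth and projective, $L$ is ample and $G$ acts
freely on $\Xss$. The case $j=0$ is then due to Guillemin and Sternberg
\cite{GS}. The equality of the Euler characteristics was obtained by
Meinrenken \cite{Me} and by Tian and Zhang \cite{TZ}. Braverman
\cite{Br} proved analytically that the two sides of \eqref{E:QR} have
the same dimension for each $j$, and Zhang \cite{Zh} adapted his
argument to singular quotients.

Teleman \cite[(2.11), (2.13)]{Te} proved (QR) for any action on a
projective variety with rational singularities and an ample bundle. He
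also observed that it can fail for general singularities. His result
covers vector bundles whose weights are adapted to the stratification
defined by an ample bundle. Halpern-Leistner \cite[Th.~3.29]{HL1},
\cite{HL3} extended the method to complexes on singular spaces and on
derived stacks. There the hypothesis is a bound on weights along each
stratum, which has to be verified for the singularities at hand.

To our knowledge, Theorem~\ref{T:A} is new already for ample bundles on
log canonical projective varieties. We know of no earlier version of
the converse in Theorem~\ref{T:B}.b, or of Theorem~\ref{T:C} for
general Hodge modules.

\subsection{Passing to the Mumford quotient}\label{SS:quot}
If $L$ is ample, the quotient map $q:\Xss\to X\git G$ is affine. Put
$L_0=(q_*L)^G$. Theorem~\ref{T:A} gives

\begin{Cor}\label{C:quot}
If $X$ is a projective variety with Du Bois singularities and $L$ is
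ample, then there are canonical isomorphisms
\[
        H^j(X,L)^G \ \simeq \ H^j(X\git G,L_0), \qquad j=0,1,\dots
\]
\end{Cor}

For example, let $X\subset\PP^3$ be the cone over a smooth plane curve
$C=\{f(z_1,z_2,z_3)=0\}$ of degree $e$, and let $\CC^*$ scale $z_0$.
Linearize $L=\calO(2)$ so that the sections $z_0z_1,z_0z_2,z_0z_3$ are
invariant. The action on $\Xss$ is free, and the quotient is
$(C,\calO_C(1))$. We have $H^1(X,L)=0$, whereas
$H^1(C,\calO_C(1))\ne0$ for $e\ge4$. The vertex is rational only for
$e\le2$, and it is Du Bois for $e\le3$. So (QR) holds precisely in the
Du Bois range.

\subsection{The exact condition on the singularities}\label{SS:exact}
By a \emph{projective $G$-scheme} we mean a closed $G$-stable subscheme,
possibly non-reduced, of the projective space of a representation.

Let $x$ be a point fixed by $\lam$, and let $U=\Spec A$ be a
$\lam$-stable affine neighborhood of $x$. Grade $A=\bigoplus A_d$ by the
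weights of the action $(gf)(y)=f(g^{-1}y)$. The ideal generated by
$A_{>0}$ defines the closed set
\[
        U^+ \ = \ \{\,y\in U:\ \lim_{t\to0}\lam(t)y
                \text{ exists in } U\,\}.
\]
The weight spaces $H^i_{U^+}(U,\calO)_d$ of the local cohomology are
$A_0$-modules, so they can be localized at $x$. Set
\begin{equation}\label{E:a}
        a(x,\lam) \ = \ \sup\big\{\,d:\
        \big(H^i_{U^+}(U,\calO)_d\big)_x\ne0
        \text{ for some } i\,\big\}.
\end{equation}
This is a local form of the $a$-invariant of Goto and Watanabe
\cite{GW}. Let $\rho(\lam)$ be the sum of the positive weights of $\lam$
on the Lie algebra $\grg$ of $G$.

Fix a conjugation invariant norm on one-parameter subgroups, as in
Subsection~\ref{SS:mu}. We call $(x,\lam)$ a \emph{critical pair} if $x$
is unstable, $\lam$ fixes $x$, and $\lam$ minimizes
$\mu(x,\lam)/|\lam|$. The condition we are interested in is
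\begin{equation}\label{E:cond}
        a(x,\lam)+\rho(\lam) \ \le \ 0
        \qquad\text{for every critical pair } (x,\lam).
\end{equation}

\begin{Thm}\label{T:B}
Let $X$ be a projective $G$-scheme.

a. If $L$ is orbitally nef and \eqref{E:cond} holds, then \textup{(QR)}
holds for $(X,L)$.

b. If $L$ is ample and \eqref{E:cond} fails, then there are a smooth
projective $(G\times\CC^*)$-variety $R$ and an ample
$(G\times\CC^*)$-equivariant line bundle on $X\times R$ for which
\textup{(QR)} fails.

c. If $G=\CC^*$, then \textup{(QR)} holds for all ample equivariant line
bundles on $X$ if and only if $a(x,\lam)\le0$ for all fixed points $x$
and for $\lam(t)=t^{\pm1}$.
\end{Thm}

Part (a) is a variant of the weight criteria of \cite{Te,HL1,HL3}, and
the main point is the converse. Since $X$ and $X\times R$ have the same
singularities, no hypothesis on singularities can imply (QR) without
implying \eqref{E:cond}. More precisely, parts (a) and (b) give

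\begin{Cor}\label{C:class}
Let $\mathcal C$ be a class of projective schemes, closed under products
with smooth projective varieties. Consider all triples $(X,G,L)$ with
$X\in\mathcal C$ and $L$ ample. Then \textup{(QR)} holds for all these
triples if and only if \eqref{E:cond} holds for all of them.
\end{Cor}

For cones over Du Bois varieties, the exact condition is the Du Bois
property.

\begin{Cor}\label{C:cone}
Let $A$ be the section ring of an ample line bundle on a normal
projective Du Bois variety $C$. Let $X=\Proj A[z_0]$, with $\CC^*$
scaling $z_0$. Then \textup{(QR)} holds for all ample equivariant line
bundles on $X$ if and only if $X$ is Du Bois.
\end{Cor}

\begin{proof}
One implication is Theorem~\ref{T:A}. Conversely, Theorem~\ref{T:B}.c,
applied at the vertex $\mathfrak m$, gives
$H^i_{\mathfrak m}(A)_{>0}=0$ for all $i$. By a theorem of Ma
\cite[Th.~4.4]{Ma}, this and the Du Bois property of $C$ imply that $A$
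is Du Bois. The complement of the vertex in $X$ is a line bundle over
$C$, so it is Du Bois too.
\end{proof}

\subsection{Coefficients in a mixed Hodge module}\label{SS:mhm}
Let $X$ be a smooth $G$-variety and let $(\calM,F)$ be the filtered left
$\calD$-module underlying a mixed Hodge module \cite{Sa} on $X$. Its
support may be arbitrarily singular. We call the Hodge module
\emph{equivariant} if $\calM$ is a $G$-equivariant $\calD$-module and
$F$ is $G$-stable. In particular, the differential of the action of $G$
on $\calM$ is given by the vector fields of the action on $X$.

Let $\gr_p\DR(\calM)$ be the graded de Rham complex, with the term
$\Omega^j_X\otimes\gr^F_{p+j}\calM$ in degree $j$ and with differential
$\theta=\gr\nabla$. Its Cartan model is
\begin{equation}\label{E:K}
        K_p(\calM) \ = \ \Big(\,\bigoplus_{i\ge0}\,
        S^i\grg^*\otimes\gr_{p+i}\DR(\calM)[-2i],\ \
        \theta+\sum_k u_k\,\iota_{v_k}\Big).
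\end{equation}
Here $v_k$ are the vector fields defined by a basis of $\grg$, and $u_k$
is the dual basis. The square of the differential vanishes because the
$v_k$ preserve $F$.

\begin{Thm}\label{T:C}
Let $X$ be a smooth projective $G$-variety, let $L$ be orbitally nef and
let $\calM$ be an equivariant mixed Hodge module. Then the restriction
map
\[
        H^j\big(X,K_p(\calM)\otimes L\big)^G \ \longrightarrow \
        H^j\big(\Xss,K_p(\calM)\otimes L\big)^G
\]
is an isomorphism for all $j$ and $p$.
\end{Thm}

For $\calM=\calO_X$ we have $K_0=\calO_X$, and $K_{-p}$ is the complex
of equivariant $p$-forms. For ample $L$, this case is due to Teleman
\cite[\S7]{Te}.

\subsection{An outline of the proofs}\label{SS:sketch}
In Section~\ref{S:strata} we show that \eqref{E:nef} is enough to
construct the usual stratification of $\Xus$. In Section~\ref{S:prA} we
state a vanishing theorem for the invariant cohomology with supports in
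$\Xus$ (Theorem~\ref{T:van}). It implies Theorem~\ref{T:B}.a, and hence
(QR) for smooth projective varieties. Unlike ampleness, \eqref{E:nef}
survives arbitrary pull-backs, so we can apply this to every term of a
smooth hypercovering and obtain Theorem~\ref{T:A}. The vanishing theorem
is proved in Section~\ref{S:van}.

For the converse (Section~\ref{S:prB}), a positive weight in the local
cohomology of a $\CC^*$-scheme is detected by a linearization very close
to a wall. For general $G$, we construct $R$ so that $(X\times R)\git G$
is a $\CC^*$-scheme in which the weights are shifted by exactly
$\rho(\lam)$.

Finally, in Section~\ref{S:prC} we verify the hypothesis of
Theorem~\ref{T:van} for Hodge modules. It comes down to the fact that
the residues of the Deligne extension have eigenvalues between $0$ and
$1$.

\section{The stratification defined by an orbitally nef bundle}
\label{S:strata}

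For ample bundles, the results of this section are due to Kempf,
Hesselink, Kirwan and Ness \cite{Ke,He,Ki,Ne}. A general theory of such
stratifications is developed in \cite{HL2}. We give the proofs in order
to show that they use only \eqref{E:nef}. Throughout the section,
$X\subset\PP(W)$ is a projective $G$-scheme and $L$ is orbitally nef.

\subsection{The function $\mu$}\label{SS:mu}
A one-parameter subgroup $\lam$ has a centralizer $M$ and defines
opposite parabolic subgroups $P=P(\lam)=MN^+$ and $P^-=MN^-$. The
weights of $\lam$ are positive on $\grn^+$ and negative on $\grn^-$. If
$p\in P$ has Levi component $m\in M$, then $(px)_0=mx_0$. Hence
\[
        \mu(px,\lam)=\mu(x,\lam), \qquad
        \mu(gx,g\lam g^{-1})=\mu(x,\lam), \qquad p\in P,\ g\in G.
\]
We extend $\mu$ to rational one-parameter subgroups by homogeneity.

Fix a maximal torus $T$, and let $\tQ$ be the space of its rational
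one-parameter subgroups. Fix a rational Weyl invariant scalar product on
$\tQ$. It defines the norm $|\lam|$ and identifies $\tQ$ with the space
of rational characters of $T$.

Any two parabolic subgroups contain a common maximal torus. Therefore,
given a parabolic subgroup $P'\supset T$, every rational one-parameter
subgroup $\nu'$ is conjugate under $P(\nu')$ to some $p^{-1}\nu p$, where
$p\in P'$ and $\nu\in\tQ$. Then
\begin{equation}\label{E:torus}
        \mu(x,\nu') \ = \ \mu(px,\nu), \qquad |\nu'|=|\nu|.
\end{equation}

\begin{Lem}\label{L:mu}
a. For each $x$ there is a rational polytope $\Pi(x)$ such that
$\mu(x,\nu)=\max_{\chi\in\Pi(x)}(\chi,\nu)$ for $\nu\in\tQ$. Only
finitely many polytopes occur.

b. For any $\lam$ and $c$, the set $\{x:\mu(x,\lam)\le c\}$ is closed.

c. If $\lam\in\tQ$, then $\mu(x,\nu)=\mu(x_0,\nu)$ for all $\nu\in\tQ$
close to $\lam$.
\end{Lem}

\begin{proof}
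a. The normalization of $\overline{Tx}$ is a projective toric variety.
By \eqref{E:nef}, the pull-back of $L$ has non-negative degree on its
invariant curves, and so is generated by sections
\cite[Th.~6.3.12]{CLS}. Take for $\Pi(x)$ the convex hull of the weights
of these sections. Its vertices are among the finitely many weights of
$T$ on the fibers of $L$ over $X^T$.

b. The function $\mu(\cdot,\lam)$ is constructible. So it suffices to
show that $\mu(f(0),\lam)\le\mu(f(u),\lam)$ for a germ $f(u)$ of a curve
in $X$ and small $u\neq0$. Write $f(u)=[\sum_i u^{n_i}w_i(u)]$, where
$w_i(u)\in W$ has weight $i$ and $w_i(0)\ne0$. For rational $s\ge0$, put
\[
        y_s \ = \ \lim_{u\to0}\lam(u^s)f(u) \ = \
        \Big[\sum_{i:\ n_i+si\text{ is minimal}} w_i(0)\Big] \ \in \ X.
\]
Away from finitely many values of $s$, the point $y_s$ is fixed by
$\lam$ and is locally independent of $s$. For small $\eps>0$, the orbit
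$\lam(t)y_s$ tends to $y_{s+\eps}$ as $t\to0$ and, if $s>0$, to
$y_{s-\eps}$ as $t\to\infty$. By \eqref{E:nef}, $\mu(y_s,\lam)$ is a
non-decreasing function of $s$.

Now $y_0=f(0)$. For $s\gg0$ we have $y_s=[w_{i_0}(0)]$, where $i_0$ is
the smallest index. This point lies in the same connected component of
the fixed point set as $f(u)_0=[w_{i_0}(u)]$. Hence
$\mu(y_s,\lam)=\mu(f(u),\lam)$ for $s\gg0$.

c. Decomposing $W$ into weight spaces of $T$, one sees that $x$ and
$x_0$ have the same limit under every $\nu$ close to $\lam$.
\end{proof}

\subsection{Optimal subgroups}\label{SS:opt}
For a rational one-parameter subgroup $\beta$, set
\[
        E(x,\beta) \ = \ \mu(x,\beta)+\tfrac12|\beta|^2, \qquad
        E(x) \ = \ \min_\beta E(x,\beta).
\]
By Lemma~\ref{L:mu}.a, $E(x,\cdot)$ is strictly convex on $\tQ$. It has
a unique minimum $\beta$ there, and $-\beta$ is the point of $\Pi(x)$
closest to the origin. In particular, for this $\beta$,
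\begin{equation}\label{E:closest}
        \mu(x,\beta)=-|\beta|^2, \qquad
        \mu(x,\nu)\ge-(\beta,\nu) \quad\text{for all } \nu\in\tQ.
\end{equation}
Since there are finitely many polytopes, the minimum $E(x)$ is attained.
A subgroup $\beta$ at which it is attained is called \emph{optimal} for
$x$. As $x$ varies, the optimal subgroups form finitely many conjugacy
classes. A point $x$ is unstable if and only if $E(x)<0$. In that case
$(x,\lam)$ is critical if and only if $\lam$ fixes $x$ and is a positive
multiple of an optimal subgroup.

\begin{Lem}\label{L:opt}
Let $0\neq\beta\in\tQ$, let $P=P(\beta)$, and let $x_0$ be the limit of
$x$ under $\beta$.

a. Suppose $\beta$ is optimal for $x$. Then every optimal subgroup for
$x$ is conjugate to $\beta$. Moreover, $\beta$ is optimal for $gx$ if
and only if $g\in P$. In particular, the stabilizer of $x$ lies in $P$.

b. $\beta$ is optimal for $x$ if and only if it is optimal for $x_0$.
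\end{Lem}

\begin{proof}
a. Clearly $\beta$ is optimal for all points of $Px$. Let $\nu'$ be
optimal for $x$, and choose $p\in P$ and $\nu$ as in \eqref{E:torus}.
Both $\nu$ and $\beta$ are optimal for $px$, so $\nu=\beta$. Thus $\nu'$
is conjugate to $\beta$ and $P(\nu')=P$. If $\beta$ is optimal for $gx$,
we apply this to $\nu'=g^{-1}\beta g$ and get $g^{-1}Pg=P$, that is,
$g\in P$.

b. By \eqref{E:torus}, $\beta$ is optimal for $x$ if and only if it
minimizes $E(px,\cdot)$ on $\tQ$ for all $p\in P$. By convexity, this
can be tested near $\beta$. By Lemma~\ref{L:mu}.c, it means that $\beta$
minimizes $E(mx_0,\cdot)$ on $\tQ$ for all $m\in M$. The last condition
is the same for $x$ and for $x_0$.
\end{proof}

\subsection{The strata}\label{SS:strata}
We give all strata the reduced scheme structure.

\begin{Prop}\label{P:strata}
There are open $G$-stable sets
$X=X_1\supset\dots\supset X_{l+1}=\Xss$ with the following property. For
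each stratum $S=X_i\setminus X_{i+1}$, there are a one-parameter
subgroup $\lam$ and a closed subset $Y\subset X_i$, stable under
$P=P(\lam)$, such that
\begin{enumerate}
\item[(i)] the action map $G\times^PY\to S$ is an isomorphism;
\item[(ii)] $(z,\lam)$ is a critical pair for every $\lam$-fixed point
$z\in Y$;
\item[(iii)] $Y$ is covered by $\lam$-stable affine open sets
$U\subset X_i$ with $Y\cap U=U^+$.
\end{enumerate}
\end{Prop}

We refer to the sets in (iii) as \emph{charts}. The intersection of two
charts is a chart.

\begin{proof}
Choose representatives $\beta\in\tQ$ of the non-zero conjugacy classes
of optimal subgroups. For each of them choose a positive integral
multiple $\lam$, and put $c=-|\beta|^2/2$. Write $\mu_1$ for
$\mu_{\calO(1)}$, and set
\[
        Y_{\beta,k} \ = \ \{\,x:\ \beta\text{ is optimal for }x,\ \
        \mu_1(x,\lam)=k\,\}.
\]
By Lemma~\ref{L:opt}.a, the sets $GY_{\beta,k}$ form a finite partition
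of $\Xus$, and the maps $G\times^PY_{\beta,k}\to X$ are injective. Order
these sets by increasing $c$, then by $\beta$ in any way, and then by
increasing $k$. Remove them from $X$ one at a time to obtain the sets
$X_i$. Property (ii) is clear.

Suppose that $X_i$ is open and that $Y=Y_{\beta,k}$ comes next. Since
$E\ge c$ on $X_i$,
\begin{equation}\label{E:Y}
        Y \ = \ \{\,x\in X_i:\ E(x,\beta)\le c,\ \
        \mu_1(x,\lam)\le k\,\}.
\end{equation}
By Lemma~\ref{L:mu}.b, $Y$ is closed in $X_i$. Hence
$G\times^PY\to X_i$ is proper, and $X_{i+1}$ is open.

By Lemma~\ref{L:opt}.b, $x\in Y$ if and only if $x_0\in Y$. Both
functions in \eqref{E:Y} are locally constant on the fixed point set
$X^\lam$, so $X^\lam\setminus Y$ is closed. Given a fixed point
$z\in Y$, choose a form $f$ of positive degree on $W$ which is an
eigenvector of $\lam$, is non-zero at $z$, and vanishes on
$X\setminus X_i$ and on $X^\lam\setminus Y$. Let $U=\{f\ne0\}\subset X$.
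Then $U^+\subset Y$. A point $y\in Y$ has the form
$[w_{-k}+w_{-k+1}+\cdots]$, with $y_0=[w_{-k}]$. The weight of $f$ is
$k\deg f$, so $f(w_{-k}+w_{-k+1}+\cdots)=f(w_{-k})$. Thus $y\in U$ if
and only if $y_0\in U$. This proves (iii).

The tangent space to $G\times^PY$ at $[1,z]$ is $\grn^-\oplus T_zY$. By
Lemma~\ref{L:opt}.a, the first summand injects into $T_zX$. Its weights
are negative, while those of $T_zY$ are non-negative. Hence
$G\times^PY\to X_i$ is unramified at $[1,z]$. The unramified locus is
open and $G$-stable, and the closure of every orbit contains such a
point. So the map is proper, injective and unramified, that is, a closed
embedding. This proves (i).
\end{proof}

\section{A vanishing theorem. Proof of Theorem~\ref{T:A}}\label{S:prA}

In this section we collect the elementary properties of the
$a$-invariant, state the vanishing theorem, and deduce
Theorems~\ref{T:B}.a and~\ref{T:A} from it.

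\subsection{The $a$-invariant of a complex}\label{SS:a}
Let $\calF$ be a bounded below complex of $\lam$-equivariant coherent
sheaves. Define $a(\calF;x,\lam)$ by \eqref{E:a}, with $\calF$ in place
of $\calO$. The sets $\{f\ne0\}$, where $f\in A_0$ and $f(x)\ne0$, form
a basis of stable neighborhoods of $x$. So this number does not depend
on $U$. Trivializing $L$ by an eigensection, we get
\begin{equation}\label{E:twist}
        a(\calF\otimes L;x,\lam) \ = \ a(\calF;x,\lam)+\mu(x,\lam).
\end{equation}
The next lemma is standard. For part (b), compare \cite[\S2]{Ye}, where
these local cohomology groups are used to study flips and flops.

\begin{Lem}\label{L:a}
Let $\lam$ act on $U=\Spec A$.

a. All weights of $H^*_{U^+}(U,\calF)$ are $\le d$ if and only if
$a(\calF;x,\lam)\le d$ for all fixed points $x\in U$.

b. If $\calF$ is a coherent sheaf, then each $H^i_{U^+}(U,\calF)_d$ is a
finitely generated $A_0$-module, and these modules vanish for $d\gg0$.

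c. Let $x$ be a smooth fixed point, let $w_i$ be the weights of $\lam$
on $T^*_xU$, and let $\calE$ be a vector bundle whose fiber over $x$ has
weights $\le w$. Then
\[
        a(\calE;x,\lam) \ \le \ w-\sum_{w_i>0}w_i.
\]
\end{Lem}

\begin{proof}
a. Each local cohomology class is killed by a power of the ideal of
$U^+$. Hence the $A_0$-modules in question are supported on the image of
$U^+$ in $\Spec A_0$, which is also the image of the fixed point set.

b. Embed $U$ in a representation of $\CC^*$, and take a finite
resolution of $\calF$ by finitely generated graded projective modules.
This reduces us to $\calF=\calO$ and $A=\CC[x_i,y_j,z_k]$, where the
three groups of variables have positive, negative and zero weights. The
local cohomology is then free over $\CC[z_k]$, with basis
$\prod x_i^{-n_i}\prod y_j^{m_j}$, where $n_i\ge1$ and $m_j\ge0$. These
monomials have weights $\le0$, and finitely many have a given weight.

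c. After shrinking $U$, the bundle $\calE$ has a frame of
eigensections, and $U^+$ is cut out by those local coordinates
$x_1,\dots,x_r$ which have positive weights. The local cohomology of
$\calO$ is concentrated in degree $r$. It has an exhaustive filtration
with quotients $\prod x_i^{-n_i}\cdot\calO(U^+)$, where $n_i\ge1$, and
the weights of $\calO(U^+)$ are $\le0$.
\end{proof}

We will also use the following case of the K\"unneth formula. Let $\lam$
act on $N^-$ by conjugation, and put $n=\dim N^-$. Then $N^-$ is an
affine space whose coordinates have positive weights with sum
$\rho(\lam)$. For an affine scheme $V$ with an action of $\lam$, we have
$(N^-\times V)^+=\{1\}\times V^+$. For a bounded below complex $\calF$
of equivariant quasi-coherent sheaves on $V$,
\begin{equation}\label{E:kun}
        H^{i+n}_{\{1\}\times V^+}(N^-\times V,\pr_2^*\calF) \ = \
        \Lambda\otimes H^i_{V^+}(V,\calF),
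\end{equation}
where $\Lambda=H^n_{\{1\}}(N^-,\calO)$. The largest weight of $\Lambda$
is $-\rho(\lam)$.

\subsection{The vanishing theorem}\label{SS:van}
The following result is the main tool of the paper.

\begin{Thm}\label{T:van}
Let $X$ be a projective $G$-scheme, let $L$ be orbitally nef, and let
$\calF$ be a bounded below complex of $G$-equivariant coherent sheaves.
Suppose that
\[
        a(\calF;x,\lam)+\rho(\lam) \ < \ 0
\]
for every critical pair $(x,\lam)$. Then $H^*_{\Xus}(X,\calF)^G=0$.
Equivalently, the restriction map
$H^*(X,\calF)^G\to H^*(\Xss,\calF)^G$ is an isomorphism.
\end{Thm}

The two conclusions are equivalent because taking invariants is exact on
rational $G$-modules. The proof is given in Section~\ref{S:van}.

\subsection{Proof of Theorem~\ref{T:B}.a}\label{SS:prBa}
At a critical pair, $\mu(x,\lam)<0$. By \eqref{E:cond} and
\eqref{E:twist}, Theorem~\ref{T:van} applies to $\calF=L$. \hfill$\square$

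\begin{Cor}\label{C:smooth}
If $X$ is a smooth projective $G$-variety and $L$ is orbitally nef, then
$H^*_{\Xus}(X,L)^G=0$.
\end{Cor}

\begin{proof}
By \cite[Cor.~1.6]{MFK}, $X$ has an equivariant projective embedding. At
a critical pair, $\grn^-$ injects into $T_xX$ by Lemma~\ref{L:opt}.a. So
the positive weights of $T_x^*X$ add up to at least $\rho(\lam)$, and
Lemma~\ref{L:a}.c gives \eqref{E:cond}.
\end{proof}

\subsection{Proof of Theorem~\ref{T:A}}\label{SS:prA}
If $f:X'\to X$ is an equivariant morphism of complete schemes, then
$\mu_{f^*L}(x',\lam)=\mu_L(f(x'),\lam)$. Thus $f^*L$ is orbitally nef,
and its unstable set is $f^{-1}(\Xus)$.

Every complete $G$-scheme admits an equivariant surjection from a smooth
projective $G$-variety, possibly disconnected. To obtain one, apply the
equivariant Chow lemma \cite[Th.~2]{Su} and equivariant resolution of
singularities to each irreducible component. By
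Proposition~\ref{P:strata}, $\Xus$ is therefore the image of a closed
set under a proper map. So $\Xss$ is open.

Deligne's inductive construction of a proper hypercovering
\cite[\S6.2]{De} requires, at each step, only the choice of a proper
surjection onto a coskeleton. Using equivariant surjections as above, we
obtain a $G$-equivariant proper hypercovering $\eps:X_\bullet\to X$
whose terms $X_p$ are smooth projective $G$-varieties. The Du Bois
complex can be computed from any smooth proper hypercovering \cite{DB}:
\[
        \DB \ = \ R\eps_*\calO_{X_\bullet}.
\]
Hence there is a first quadrant spectral sequence of rational
$G$-modules
\[
        E_1^{p,q} \ = \ H^q_{\eps_p^{-1}(\Xus)}(X_p,\eps_p^*L)
        \ \Longrightarrow \ H^{p+q}_{\Xus}(X,\DB\otimes L).
\]
By Corollary~\ref{C:smooth}, the term $E_1$ has no invariants. So
$H^*_{\Xus}(X,\DB\otimes L)^G=0$, which proves the last statement of the
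theorem. If $X$ is Du Bois at the unstable points, then $L\to\DB\otimes L$
is a quasi-isomorphism near $\Xus$, and $H^*_{\Xus}(X,L)^G=0$ as well.
\hfill$\square$

\section{Proof of Theorem~\ref{T:van}}\label{S:van}

By the exact sequences of cohomology with supports, it is enough to show
that $H^*_S(X_i,\calF)^G=0$ for each stratum $S=G\times^PY$ of
Proposition~\ref{P:strata}. By the local-to-global spectral sequence, it
is enough to show that
\begin{equation}\label{E:goal}
        H^*\big(X_i,\calH^q_S(\calF)\big)^G \ = \ 0
        \qquad\text{for all } q.
\end{equation}
Filter the local cohomology sheaf $\calH^q_S(\calF)$ by the subsheaves
killed by the powers of the ideal of $S$. The filtration is exhaustive,
and its successive quotients $\calG$ are $G$-equivariant quasi-coherent
sheaves on $S$. Let $\calG_Y$ denote the pull-back of $\calG$ to $Y$.
Since cohomology commutes with direct limits, \eqref{E:goal} follows
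from the next two lemmas.

\begin{Lem}\label{L:weights}
For each of these quotients $\calG$ and each chart $U$, the weights of
$\lam$ on $\Gamma(U^+,\calG_Y)$ are negative.
\end{Lem}

\begin{proof}
First let $\calG$ be any equivariant quasi-coherent sheaf on $S$. The
set $N^-\times U^+$ is open in $S$, and on it $\calG=\pr_2^*\calG_Y$. By
excision and \eqref{E:kun} with $V=U^+$, the group $H^j_{U^+}(U,\calG)$
vanishes for $j\ne n$, and
\begin{equation}\label{E:Phi}
        H^n_{U^+}(U,\calG) \ = \ \Lambda\otimes\Gamma(U^+,\calG_Y).
\end{equation}
Taking extensions and direct limits, we see that the vanishing for
$j\neq n$ holds for all $G$-equivariant quasi-coherent sheaves on $X_i$
which are set-theoretically supported on $S$. Hence
$\Phi=H^n_{U^+}(U,\cdot)$ is an exact functor on such sheaves. Moreover,
the spectral sequence
$H^j_{U^+}(U,\calH^q_S(\calF))\Rightarrow H^{j+q}_{U^+}(U,\calF)$
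degenerates and gives
\[
        \Phi\big(\calH^q_S(\calF)\big) \ = \ H^{n+q}_{U^+}(U,\calF).
\]
The fixed points of $U$ lie in $Y$. By the hypothesis,
Proposition~\ref{P:strata}(ii) and Lemma~\ref{L:a}.a, all weights of the
right hand side are $<-\rho(\lam)$.

If $\calG$ is a subquotient of $\calH^q_S(\calF)$, then by exactness the
weights of $\Phi(\calG)$ are also $<-\rho(\lam)$. Since $-\rho(\lam)$ is
a weight of $\Lambda$, the lemma follows from \eqref{E:Phi}.
\end{proof}

The second lemma is the argument of Teleman \cite[(2.2)--(2.6)]{Te}.

\begin{Lem}\label{L:shapiro}
Let $\calG$ be an equivariant quasi-coherent sheaf on $S$ such that
$\Gamma(U^+,\calG_Y)$ has negative weights for every chart $U$. Then
$H^*(S,\calG)^G=0$.
\end{Lem}

\begin{proof}
The \v Cech complex of a finite covering by charts shows that the
weights of $H^j(Y,\calG_Y)$ are negative. By Shapiro's lemma,
$H^*(S,\calG)^G$ is the $P$-equivariant cohomology of $\calG_Y$. It is
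therefore the limit of a spectral sequence with the terms
\[
        H^r\big(P,H^j(Y,\calG_Y)\big) \ = \
        H^r\big(\grn^+,H^j(Y,\calG_Y)\big)^M.
\]
Such a term is a subquotient of
$\big(\bigwedge^r(\grn^+)^*\otimes H^j(Y,\calG_Y)\big)^M$. This space is
zero, because $M$ contains $\lam(\CC^*)$ and all weights of $\lam$ on
the tensor product are negative.
\end{proof}

Theorem~\ref{T:van} is proved. \hfill$\square$

\section{The converse. Proof of Theorem~\ref{T:B}.b,c}\label{S:prB}

We treat the group $\CC^*$ first, and then reduce the general case to
it.

\subsection{Proof of Theorem~\ref{T:B}.c}\label{SS:prBc}
For $G=\CC^*$ we have $\rho=0$, so the condition is sufficient by part
(a). Its necessity follows from the next lemma, since we may invert the
action and twist an ample bundle by a character. Let $\CC_{d}$ denote
the character of weight $d$.

\begin{Lem}\label{L:wall}
Let $Q$ be a projective $\CC^*$-scheme with an ample equivariant line
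bundle $\calA$, and let $\lam(t)=t$. Let $z$ be a fixed point such that
$\mu_\calA(z,\lam)=0$ and $d=a(z,\lam)>0$. Then \textup{(QR)} fails for
$\calA_m=\calA^m\otimes\CC_{-d}$ whenever $m$ is sufficiently large and
divisible.
\end{Lem}

\begin{proof}
Let $Q^{ss}$ be the semistable set of $\calA$. By Lemma~\ref{L:a}.b, the
numbers $a(x,\lam^{\pm1})$ are bounded above on the fixed point set.
Hence, for $m\gg0$, Theorem~\ref{T:van} applies with $L=\calA$ and
$\calF=\calA_m$, and gives
\[
        H^*(Q,\calA_m)^{\CC^*} \ = \ H^*(Q^{ss},\calA_m)^{\CC^*}.
\]
We have $\mu_{\calA_m}(x,\lam^{\pm1})=m\mu_\calA(x,\lam^{\pm1})\mp d$.
So, for $m>d$, the semistable set of $\calA_m$ is $Q^{ss}\setminus Y$,
where $Y=\{x\in Q^{ss}:\mu_\calA(x,\lam)=0\}$. It remains to show that
$H^*_Y(Q^{ss},\calA_m)^{\CC^*}\ne0$.

Let $q:Q^{ss}\to Q_0=Q\git\CC^*$ be the quotient map. Some power
$\calA^{m_0}$ descends to an ample bundle $\calO_{Q_0}(1)$. A point
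$x\in Q^{ss}$ lies in $Y$ if and only if $x_0\in Q^{ss}$, and then
$q(x_0)=q(x)$. Hence $Y\cap U=U^+$ whenever $U$ is the preimage of an
affine open subset of $Q_0$. By Lemma~\ref{L:a}.b, the sheaves
\[
        \calG^i \ = \ \big(q_*\calH^i_Y(\calO)\big)_d
\]
are coherent. By the choice of $d$, one of them is non-zero. For large
$m$ divisible by $m_0$, Serre's theorems give, for this $i$,
\[
        H^i_Y(Q^{ss},\calA_m)^{\CC^*} \ = \
        H^0\big(Q_0,\calG^i(m/m_0)\big) \ \ne \ 0. \qedhere
\]
\end{proof}

\subsection{A slice at a critical pair}\label{SS:slice}
Let $L$ be ample and let $(z,\lam)$ be a critical pair. We may assume
that $\lam$ is a multiple of an optimal subgroup $\beta\in\tQ$. For a
sufficiently divisible $e>0$, the character $e\beta$ of $T$ extends to
$P^-$. Let $B$ be the equivariant line bundle on $G/P^-$ whose fiber
over the base point $o$ is this character. It is ample, because
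$(\beta,\alpha^\vee)>0$ for all roots $\alpha$ of $\grn^+$.

The next lemma combines the shifting trick of Guillemin and Sternberg
with the local structure theorem of Brion, Luna and Vust \cite{BLV}. For
the latter we follow the argument of Knop \cite{Kn}.

\begin{Lem}\label{L:slice}
For a suitable $e$, there is a $G$-invariant section $\sigma$ of
$L^e\boxtimes B$ on $X\times G/P^-$ with $\sigma(z,o)\ne0$. The affine
open set $U=\{x\in X:\sigma(x,o)\ne0\}$ contains a closed $M$-stable
subscheme $V$ such that
\[
        U \ \simeq \ P^-\times^MV \ = \ N^-\times V.
\]
\end{Lem}

\begin{proof}
We first check that $(z,o)$ is semistable. By \eqref{E:torus} with
$P'=P^-$, it suffices to show that
\begin{equation}\label{E:shift}
        \mu_L(pz,\nu)+(\beta,\nu) \ \ge \ 0, \qquad
        p\in P^-,\ \nu\in\tQ.
\end{equation}
Let $m\in M$ be the Levi component of $p$. Then
$mz=\lim_{t\to\infty}\lam(t)pz$, so $\mu_L(pz,\nu)\ge\mu_L(mz,\nu)$ by
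Lemma~\ref{L:mu}.b. Since $\beta$ is optimal for $mz$, \eqref{E:shift}
follows from \eqref{E:closest}. After replacing $e$ by a multiple, the
Hilbert--Mumford criterion provides $\sigma$.

The section $s=\sigma(\cdot,o)$ of $L^e$ is an eigenvector of $P^-$ with
the character $-e\beta$. Define a $P^-$-equivariant morphism
\[
        \psi:\,U\to\grg^*, \qquad
        \langle\psi(x),\xi\rangle \ = \ (\xi s)(x)/s(x).
\]
Let $\phi\in\grg^*$ equal $-e\beta$ on the Lie algebra of $T$ and vanish
on the root spaces. Then $\psi$ takes values in the affine space
$\phi+(\grp^-)^\perp$, whose dimension is $\dim N^-$. The stabilizer of
$\phi$ in $G$ is $M$, and the orbits of the unipotent group $N^-$ in an
affine space are closed. Hence
$\phi+(\grp^-)^\perp=N^-\phi\simeq P^-/M$, and we can take
$V=\psi^{-1}(\phi)$.
\end{proof}

\subsection{Proof of Theorem~\ref{T:B}.b}\label{SS:prBb}
Keep the above notation, and suppose that $a(z,\lam)+\rho(\lam)>0$. Then
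$H^*_{U^+}(U,\calO)$ has a weight $>-\rho(\lam)$. By \eqref{E:kun},
\begin{equation}\label{E:bad}
        H^i_{V^+}(V,\calO)_d \ \ne \ 0
        \qquad\text{for some $i$ and some $d>0$}.
\end{equation}

Choose an embedding $M\subset SL_h$. Let $P^-$ act on the space
$\operatorname{Mat}_h$ of matrices by left multiplication, through its
quotient $M$. Let $t\in\CC^*$ act by left multiplication by
$\lam(t)^{-1}$. The two actions commute, since $\lam$ is central in $M$.
Put
\[
        R \ = \ G\times^{P^-}\PP(\operatorname{Mat}_h\oplus\,\CC),
\]
where both groups act trivially on the summand $\CC$. This is a
projective bundle over $G/P^-$ with an action of $G\times\CC^*$. Let
$\CC^*$ act trivially on $X$, $L$ and $B$. For $k\gg0$, the equivariant
bundle
\[
        \calA' \ = \ (L^e\boxtimes B)^k\otimes\calO_R(h+1)
\]
on $X'=X\times R$ is ample. Let
$Q=\Proj\bigoplus_mH^0(X',\calA'^{\,m})^G$ be the quotient of $X'$ by
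$G$. It is a projective $\CC^*$-scheme.

\begin{Lem}\label{L:Q}
The scheme $Q$ has a fixed point at which the $a$-invariant of the
subgroup $t\mapsto t$ is positive.
\end{Lem}

\begin{proof}
Let $\zeta$ be the coordinate on the summand $\CC$. Then
$\sigma^k\cdot\zeta\det$ is a $(G\times\CC^*)$-invariant section of
$\calA'$. By Lemma~\ref{L:slice}, the set where it does not vanish is
\[
        G\times^{P^-}(U\times GL_h) \ = \ G\times^M(V\times GL_h).
\]
Hence $\Omega=(V\times GL_h)/M$ is a stable affine open subset of $Q$.
The action of $\CC^*$ on it is
\[
        t\cdot[v,w] \ = \ [v,\lam(t)^{-1}w] \ = \ [\lam(t)v,w].
\]
So $\Omega\to M\backslash GL_h$ is a fiber bundle with fiber $V$, and
$\CC^*$ acts on each fiber by $\lam$. Therefore the preimage of
$\Omega^+$ in $V\times GL_h$ is $V^+\times GL_h$, and
\[
        H^i_{\Omega^+}(\Omega,\calO)_d \ = \
        \big(H^i_{V^+}(V,\calO)_d\otimes\calO(GL_h)\big)^M.
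\]
Every irreducible $M$-module occurs in $\calO(GL_h)$. By \eqref{E:bad},
this space is non-zero, and we conclude by Lemma~\ref{L:a}.a.
\end{proof}

Replace $\calA'$ by a power which descends to an ample bundle $\calA$ on
$Q$. Twist both bundles by a character of $\CC^*$, so that $\calA$ has
weight zero at the point found in Lemma~\ref{L:Q}. Let $\calA_m$ be the
bundles of Lemma~\ref{L:wall}, and let $\calA'_m$ be the corresponding
twists of $\calA'^{\,m}$. For $m\gg0$,
\[
        H^j(X',\calA'_m)^{G\times\CC^*} \ = \ H^j(Q,\calA_m)^{\CC^*}.
\]
Indeed, both sides vanish for $j>0$, and for $j=0$ this follows from the
definition of $Q$. The case $j=0$, applied to the powers of $\calA'_m$,
also shows that the semistable set of $\calA'_m$ for $G\times\CC^*$ is
the preimage of the semistable set of $\calA_m$ in $Q$. The quotient map
by $G$ is affine, so the invariant cohomology groups over these two sets
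agree as well. Thus the map \eqref{E:QR} for $(X',\calA'_m)$ is
identified with the one for $(Q,\calA_m)$. By Lemma~\ref{L:wall}, it
fails to be an isomorphism for some $m$ and $j$. \hfill$\square$

\section{Mixed Hodge modules. Proof of Theorem~\ref{T:C}}\label{S:prC}

We first estimate the weights for the group $\CC^*$. The additional term
$\rho(\lam)$ is then supplied by the Cartan differential.

\subsection{Results of Saito}\label{SS:saito}
We use the following facts from \cite[\S\S2--4]{Sa}, see in particular
2.14, 2.25, 3.11 and 3.27 there.

\begin{enumerate}
\item[(S1)] Mixed Hodge modules form an abelian category, and their
morphisms are strict for $F$. Hence $\gr_p\DR$ takes short exact
sequences to short exact sequences of complexes.

\item[(S2)] The restriction of $(\calM,F)$ to a non-characteristic
smooth subvariety underlies a mixed Hodge module.

\item[(S3)] Over the open set where the support of $\calM$ is smooth and
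$\calM$ is the direct image of a flat vector bundle on it, this bundle
underlies an admissible variation of mixed Hodge structure.

\item[(S4)] Let $(\calV,\nabla,F)$ be such a variation on a smooth
affine locally closed subvariety $j:\Sigma^\circ\to V$ of a smooth
variety. Let $\pi:\widetilde\Sigma\to V$ be a projective extension of
$j$, where $\widetilde\Sigma$ is smooth and
$D=\widetilde\Sigma\setminus\Sigma^\circ$ is a simple normal crossing
divisor. Let $\overline\calV$ be the Deligne extension whose residues
have eigenvalues in $[0,1)$. Then $F$ extends to a filtration of
$\overline\calV$ by subbundles. The filtered $\calD$-module underlying
$j_*\calV$ is functorially determined by $(\calV,\nabla,F)$. Up to
shifts of the degree and of the index $p$, there is a natural
isomorphism
\[
        \gr_p\DR(j_*\calV) \ \simeq \ R\pi_*\big(
        \Omega^\bullet_{\widetilde\Sigma}(\log D)\otimes
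        \gr^F_{p+\bullet}\overline\calV\big).
\]
\end{enumerate}

\subsection{The estimate for one-parameter groups}\label{SS:est}

\begin{Prop}\label{P:mhm}
Let $\calM$ be an equivariant mixed Hodge module on a smooth affine
$\CC^*$-variety $V$. Then all weights of
$H^*_{V^+}(V,\gr_p\DR(\calM))$ are $\le0$, for every $p$.
\end{Prop}

\begin{proof}
Put $\lam(t)=t$. We use Noetherian induction on the support $\Sigma$ of
$\calM$. The open subset of $\Sigma$ described in (S3) is dense and
$\CC^*$-stable. Choose an eigenfunction $f$ on $V$ such that
$\Sigma^\circ=\Sigma\cap\{f\ne0\}$ is non-empty, irreducible and
contained in this subset. Let $\calV$ be the corresponding variation on
$\Sigma^\circ$. By equivariant resolution, we can choose the morphism
$\pi$ in (S4) to be equivariant. By naturality, all objects and
isomorphisms in (S4) are then compatible with the action of each
$t\in\CC^*$.

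The kernel and the cokernel of $\calM\to\calM[1/f]=j_*\calV$ are
equivariant mixed Hodge modules supported on $\Sigma\cap\{f=0\}$. By
(S1) and the induction hypothesis, we may assume that $\calM=j_*\calV$.
By (S4), it is then enough to show that the weights of
\begin{equation}\label{E:log}
        H^*_{\pi^{-1}(V^+)}(\widetilde\Sigma,\calE), \qquad
        \calE=\Omega^r_{\widetilde\Sigma}(\log D)\otimes
        \gr^F_q\overline\calV,
\end{equation}
are $\le0$ for all $r$ and $q$.

Since $\pi$ is proper, $\pi^{-1}(V^+)$ is the set of points which have a
limit in $\widetilde\Sigma$ as $t\to0$. Embed $\widetilde\Sigma$
equivariantly in a projective space. The sublevel sets of
$\mu_{\calO(1)}(\cdot,\lam)$ filter $\pi^{-1}(V^+)$ by closed subsets.
As in the proof of Proposition~\ref{P:strata}(iii), each level set $Y$
is covered by stable affine open sets $U\subset\widetilde\Sigma$ with
$Y\cap U=U^+$. By the Mayer--Vietoris spectral sequence and
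Lemma~\ref{L:a}.a, the bound for \eqref{E:log} will follow once we show
that $a(\calE;y,\lam)\le0$ at every fixed point $y\in\widetilde\Sigma$.

Choose local coordinates $x_i$ at $y$ which are eigenfunctions, of
weights $w_i$, and such that $D=\{x_1\cdots x_l=0\}$ near $y$. The
infinitesimal generator of the action on functions is
$\xi=\sum w_ix_i\,\partial/\partial x_i$. By equivariance, the generator
of the action on sections of $\overline\calV$ is $\nabla_\xi$. On the
fiber over $y$, it acts by
\[
        \sum_{i\le l}\,w_i\operatorname{Res}_{\{x_i=0\}}\nabla.
\]
The residues commute, so the weights of this fiber have the form
$\sum_{i\le l}c_iw_i$ with $0\le c_i<1$. The forms $dx_i/x_i$ are
invariant, so the weights of the fiber of $\Omega^r(\log D)$ have the
form $\sum_{i>l}c_iw_i$ with $c_i\in\{0,1\}$. Thus every weight of the
fiber of $\calE$ over $y$ is
\[
        \sum_i c_iw_i \ \le \ \sum_{w_i>0}w_i,
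        \qquad 0\le c_i\le1.
\]
Lemma~\ref{L:a}.c gives $a(\calE;y,\lam)\le0$.
\end{proof}

\subsection{Proof of Theorem~\ref{T:C}}\label{SS:prC}
By Theorem~\ref{T:van} and \eqref{E:twist}, it suffices to show that
\begin{equation}\label{E:aK}
        a\big(K_p(\calM);z,\lam\big) \ \le \ -\rho(\lam)
\end{equation}
at every critical pair $(z,\lam)$.

Since $\grn^-$ injects into $T_zX$, there is a smooth $\lam$-stable
affine subvariety $V$ through $z$, locally closed in $X$, whose tangent
space is complementary to $\grn^-$. After shrinking $V$, the action map
$\varphi:N^-\times V\to X$ is \'etale. By Luna's fundamental lemma
\cite{Lu}, on suitable stable affine neighborhoods of $(1,z)$ and $z$,
it is the base change of an \'etale map between their quotients by
$\lam$. By flat base change, $\varphi^*$ preserves the $a$-invariant. So
we can prove \eqref{E:aK} on $N^-\times V$.

By $N^-$-equivariance, $\varphi^*(\calM,F)=\pr_2^*(\calM_V,F)$, where
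$\calM_V$ is the restriction of $\calM$ to $V$. In particular, $V$ is
non-characteristic, and $\calM_V$ is a $\lam$-equivariant mixed Hodge
module by (S2).

Let $J\subset\grg^*$ be the annihilator of $\grn^-$. Filter
$\varphi^*K_p(\calM)$ by the powers of the ideal $J\cdot S\grg^*$. This
filtration is $\lam$-stable, and it is finite in each degree. Its $k$-th
quotient is $S^kJ\otimes K'_{p+k}[-2k]$, where $K'$ denotes the complex
\eqref{E:K} formed with $\grn^-$ in place of $\grg$.

The vector fields of $\grn^-$ form a frame along the factor $N^-$, and
the Koszul complex
$\bigoplus_{i+r=m}S^i(\grn^-)^*\otimes\bigwedge^r(\grn^-)^*$ is exact
for $m>0$. Hence the inclusion
\[
        \pr_2^*\,\gr_{p+k}\DR(\calM_V) \ \longrightarrow \ K'_{p+k}
\]
is a quasi-isomorphism. By \eqref{E:kun} and Proposition~\ref{P:mhm},
the cohomology of $K'_{p+k}$ with supports in $\{1\}\times V^+$ has
weights $\le-\rho(\lam)$. The weights of $J\simeq\grp^*$ are $\le0$, so
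the same bound holds for $\varphi^*K_p(\calM)$. This proves
\eqref{E:aK}. \hfill$\square$

\end{document}
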